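\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{The unimodular realizations of the associahedron and cyclohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unimodular (Delzant) realizations of the associahedron in every dimension, and hence the smooth projective toric varieties whose polytope is an associahedron. Each realization is obtained in exactly one way from a suitable set of $\binom{n+1}{2}$ quadrilaterals in an $(n+3)$-gon, an acyclic matrix of non-negative integers, and $\binom{n+1}{2}$ positive constants. In particular its type cone is simplicial, and it decomposes uniquely as a Minkowski sum of indecomposable polytopes.

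For the cyclohedron, and for the generalized associahedra of all finite crystallographic types, we show that a unimodular realization has a simplicial type cone as soon as its two-dimensional faces do. In types $A$, $D$ and $E$ this condition always holds. Both results rest on a description of the relations among the facet normals of an arbitrary unimodular polytope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $n$-dimensional associahedron is a simple polytope whose facets are the diagonals of a convex $(n+3)$-gon and whose vertices are its triangulations. Together with the cyclohedron of R.~Bott and C.~Taubes~\cite{BT}, it belongs to the generalized associahedra of S.~Fomin and A.~Zelevinsky~\cite{FZ}, which were first realized as polytopes in~\cite{CFZ}.

Many realizations with integer coordinates are known. C.~Hohlweg and C.~Lange~\cite{HL} extended a construction of J.-L.~Loday~\cite{Lod} to every orientation of a Coxeter graph of type $A$ or $B$. Their construction was carried over to all finite Coxeter groups in~\cite{HLT}, and to all $\mathbf g$-vector fans of finite type in~\cite{HPS}. A second large family is due to F.~Santos, see~\cite{CSZ}. In the crystallographic types, all of these polytopes are \emph{unimodular}, or \emph{Delzant}, for a suitable lattice: at each vertex, the primitive facet normals form a lattice basis.

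N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan~\cite{ABHY} obtained the polytopes with Loday's normal fan by cutting an orthant with $\binom{n+1}{2}$ equations whose right-hand sides are arbitrary positive numbers. This was extended to acyclic seeds in~\cite{BM}, and to all $\mathbf g$-vector fans of finite type by A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPPP}. The latter authors use cluster categories to prove that the type cones of these fans are simplicial. They ask whether the realizations with other normal fans can be understood in a similar way. Earlier, C.~Ceballos and G.~M.~Ziegler~\cite{CZ} had asked how much of the space of all realizations is covered by the known constructions.

In this article we answer the question of~\cite{PPPP} for unimodular realizations. We describe all unimodular associahedra by explicit equations, and we show that their type cones are always simplicial. So this property does not depend on $\mathbf g$-vectors: it is forced by the face lattice together with unimodularity. The classification resembles that of unimodular products of simplices by generalized Bott towers~\cite{Bat,CMS}. We do not classify the realizations that fail to be unimodular, and the question of~\cite{CZ} whether the whole realization space is connected remains open.

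The results are stated in \S\ref{sse:asso} and \S\ref{sse:cyclo}, and proved in \S\ref{sec:asso} and \S\ref{sec:cyclo}. In \S\ref{sec:remarks} we exhibit a unimodular fan with the combinatorics of the associahedron that is not polytopal, and we raise two questions.

\medskip
\noindent{\bf Conventions.} Let $P=\{x\in\R^n : \langle v_a,x\rangle+h_a\ge 0 \text{ for } a\in V\}$ be a unimodular polytope with facet set $V$ and primitive inner normals $v_a\in\Z^n$. The numbers $h_a$ may be real. The functions $X_a=\langle v_a,x\rangle+h_a$ map $P$ onto the intersection of $\R^V_{\ge0}$ with an affine subspace. We call this image the \emph{standard form} of $P$. Two unimodular polytopes with facets labelled by $V$ have the same standard form if and only if they differ by a translation and an element of $GL_n(\Z)$, and we then identify them. The \emph{type cone} of $P$ is the cone of all polytopes with the same normal fan as $P$, taken modulo translations~\cite{McM}. We write $\N=\{0,1,2,\dots\}$, and inequalities between vectors are meant entrywise.

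\subsection{Unimodular realizations of the associahedron}\label{sse:asso}

Label the vertices of a convex polygon by $0,1,\dots,n+2$, and let $V$ be the set of its diagonals. Note that $|V|-n=\binom{n+1}{2}$. To a quadrilateral $Q=\{i<j<k<l\}$ we attach the linear form
\[
 \rho_Q(X)=X_{ik}+X_{jl}-X_{ij}-X_{jk}-X_{kl}-X_{il}
\]
on $\R^V$, where $X_{pq}$ is read as $0$ if $pq$ is a boundary edge. For a set $\cQ$ of quadrilaterals, let $R_\cQ$ be the $\cQ\times V$ matrix with rows $\rho_Q$. For a matrix $W\in\N^{\cQ\times V}$ and a vector $c\in\R^\cQ$, put
\[
 P(\cQ,W,c)=\{X\in\R^V_{\ge0} : R_\cQ X=c+WX\}.
\]

\begin{defn}\label{def:frame}
A \emph{frame} is a set $\cQ$ of $\binom{n+1}{2}$ quadrilaterals with the following two properties.
\begin{compactenum}[(F1)]
\item For any two crossing diagonals $a,b$ there is a non-zero $m\in\N^\cQ$ such that all coefficients of the form $X_a+X_b-\sum_Q m_Q\rho_Q$ are non-negative.
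\item The polyhedron $P(\cQ,0,\mathbf 1)$ is non-empty and bounded.
\end{compactenum}
\end{defn}

This is a finite test, since any point $X$ of $P(\cQ,0,\mathbf 1)$ gives the bound $\sum_Q m_Q\le X_a+X_b$ in (F1). We shall see that for a frame $\cQ$ and a triangulation $T$, the equations $R_\cQ X=c$ and $X_a=0$ for $a\in T$ have a unique solution
\[
 X=G_T\,c,\qquad G_T\in\N^{V\times\cQ}.
\]
Call $W$ \emph{acyclic} if $WG_T$ is nilpotent for every triangulation $T$. In other words, the directed graph on $\cQ$ given by the non-zero entries of $WG_T$ has no cycle and no loop. Call $W$ \emph{reduced} if, for every $Q\in\cQ$, the diagonals in the support of row $Q$ do not cross each other and do not meet the interior of $Q$. Both conditions depend only on the support of $W$.

\begin{thm}\label{thm:class}
Let $\cQ$ be a frame, let $W$ be reduced and acyclic, and let $c>0$. Then $P(\cQ,W,c)$ is a unimodular realization of the $n$-dimensional associahedron, in standard form. Every unimodular realization arises from exactly one such triple $(\cQ,W,c)$.
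\end{thm}

\noindent
The vertex of $P(\cQ,W,c)$ that belongs to $T$ is $G_T(I-WG_T)^{-1}c$. The polytope has integer vertices if and only if $c$ is integral.

\begin{rem}\label{rem:loday}
The quadrilaterals $\{p,p+1,q,q+1\}$ with $0\le p$ and $p+2\le q\le n+1$ form a frame. For (F1), observe that the sum of their forms over $i\le p<j$ and $k\le q<l$ is $X_{ik}+X_{jl}-X_{jk}-X_{il}$. With $W=0$ this frame gives the polytopes of~\cite{ABHY}, and $c=\mathbf 1$ gives Loday's associahedron.

For $n=3$ this frame is $\{0123,\,1234,\,2345,\,0134,\,1245,\,0145\}$, and
\[
 X_{03}+X_{25}=\rho_{1234}+\rho_{0134}+\rho_{1245}+\rho_{0145},\qquad X_{24}+X_{35}-X_{25}=\rho_{2345}.
\]
Hence column $0123$ of each $G_T$ vanishes in rows $03$ and $24$. We may therefore replace the equation for $0123$ by $\rho_{0123}=c_{0123}+kX_{03}$ for any $k\in\N$. This already gives infinitely many normal fans. We may also replace it by $\rho_{0123}=c_{0123}+X_{24}$. This choice of $W$ is acyclic but not reduced. It still gives a unimodular associahedron, by Lemma~\ref{lem:acyclic}. As $\rho_{0123}+\rho_{0134}-X_{24}=\rho_{0124}$, the frame of that associahedron is $\{0124,\,1234,\,2345,\,0134,\,1245,\,0145\}$.
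\end{rem}

The triple also describes all deformations of a realization.

\begin{thm}\label{thm:cone}
Let $(\cQ,W,c)$ be as in Theorem~\ref{thm:class}. The polytopes with the same normal fan as $P(\cQ,W,c)$ are exactly the $P(\cQ,W,c')$ with $c'>0$. In particular, the type cone of every unimodular associahedron is simplicial. Its rays are given by the indecomposable lattice polytopes $P_Q=P(\cQ,W,e_Q)$, where $e_Q$ is a unit vector, and
\[
 P(\cQ,W,c)=\sum_{Q\in\cQ}c_QP_Q .
\]
\end{thm}

\noindent
Unimodularity cannot be dropped: the type cone of a regular pentagon has dimension three and five facets.

\subsection{Unimodular realizations of the cyclohedron}\label{sse:cyclo}

The cyclohedron is the generalized associahedron of type $B_n$ or $C_n$. Its two-dimensional faces are quadrilaterals, pentagons and hexagons. The analogue of Theorem~\ref{thm:cone} fails for it: the regular hexagon is unimodular, and its type cone has dimension four and six facets. It turns out that hexagonal faces are the only possible cause of such a failure.

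Borrowing a word from~\cite{ABHY}, call a unimodular $n$-polytope $P$ \emph{kinematic} if there is an integer matrix $R$ with $|V|-n$ rows, mapping $\Z^V$ onto $\Z^{|V|-n}$, such that the polytopes with the normal fan of $P$ are exactly those with standard form
\[
 \{X\in\R^V_{\ge0}: RX=c\},\qquad c>0 .
\]
A kinematic polytope has a simplicial type cone.

\begin{thm}\label{thm:cyclo}
A unimodular realization of the cyclohedron is kinematic if none of its hexagonal faces has a pair of opposite edges that are parallel.
\end{thm}

\noindent
This is a special case of a statement that holds in all types.

\begin{thm}\label{thm:all}
Let $P$ be a unimodular realization of the generalized associahedron of a finite crystallographic root system. The following statements are equivalent:
\begin{compactenum}[(a)]
\item every face of $P$, including $P$ itself, is kinematic;
\item every two-dimensional face of $P$ has a simplicial type cone;
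\item in every two-dimensional face of $P$, any two parallel edges have a common neighbouring edge.
\end{compactenum}
In types $A$, $D$ and $E$ they hold for every unimodular realization.
\end{thm}

\subsection{About the proofs}

In a unimodular fan, a sum of ray generators has a unique expression as a sum of generators of one cone. It can be reached by repeated use of V.~Batyrev's primitive relations~\cite{Bat}. C.~Casagrande~\cite{Cas} showed that certain of these relations, the contractible ones, generate all the others. Our first step is to control the linear dependencies among the contractible relations. Theorem~\ref{thm:bands} does this for every unimodular polytope, by comparing different ways of rewriting the same sum. Dependencies can only come from certain posets, which we call bands, being disconnected.

These posets occur in the computation by K.~Altmann and J.~A.~Christophersen~\cite{AC} of the obstruction space $T^2$ of a Stanley--Reisner ring. The rewriting argument is close in spirit to the local equations of the toric Hilbert scheme found by I.~Peeva and M.~Stillman~\cite{PS}. N.~Ilten, A.~N\'ajera Ch\'avez and H.~Treffinger~\cite{INT} studied the deformations of cluster complexes and obtained a simplicial Gr\"obner cone for the ideal of a cluster algebra of finite type and full rank.

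For the associahedron no band is disconnected, and this yields the equations $R_\cQ X=c+WX$. The second step is to show that $W$ can be deleted, that is, that $\cQ$ is a frame. Here we use the vanishing of $T^2$ for the associahedron, due to Christophersen and Ilten~\cite{CI}. For the other types we locate the disconnected bands by a convexity argument.

\section{Relations among facet normals and proofs for Subsection~\ref{sse:asso}}\label{sec:asso}

Let $P$ be any unimodular $n$-polytope, with the notation of the introduction. Let $K$ be the simplicial complex of all subsets of $V$ whose facets have a common point. The normal fan of $P$ consists of the cones spanned by $\{v_a:a\in f\}$ for $f\in K$. The lattice of relations
\[
 L=\Bigl\{r\in\Z^V:\sum_a r_av_a=0\Bigr\}
\]
has rank $|V|-n$. The standard form of $P$ is $\{X\ge0 : r\cdot X=r\cdot h\text{ for all }r\in L\}$.

We call the elements of $\N^V$ \emph{monomials}, and we identify elements and subsets of $V$ with their indicator vectors. A monomial is \emph{normal} if its support lies in $K$. Since the fan is complete and unimodular, every monomial $M$ determines a unique normal monomial $\ol M$ with $M-\ol M\in L$. We call $[M]=M-\ol M$ the \emph{class} of $M$. The classes generate $L$, because $M-M'=[M]-[M']$ whenever $M-M'\in L$. For $M'\le M$ we have
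\begin{equation}\label{eq:add}
 [M]=[M']+[M-M'+\ol{M'}].
\end{equation}

The following facts are well known, see~\cite{Bat}.

\begin{lem}\label{lem:basic}
\begin{compactenum}[1.]
\item A vector $h'\in\R^V$ defines a polytope with the normal fan of $P$ if and only if $[M]\cdot h'>0$ for every monomial $M$ that is not normal.
\item A minimal non-face $B$ of $K$ is disjoint from $\supp\ol B$. Hence $B$ is the positive part of $[B]$.
\end{compactenum}
\end{lem}

\begin{proof}
1. Suppose that $h'$ defines such a polytope. Choose a point $X$ of its standard form that vanishes on $\supp\ol M$. Then $[M]\cdot h'=M\cdot X$, which is positive unless $M$ is normal.

Conversely, let $T$ be a maximal face of $K$ and $a\notin T$. For large $k$, the class $[a+kT]$ is the sum of $a$ and a vector supported on $T$. So $[a+kT]\cdot h'$ is the slack of the inequality $a$ at the point where the inequalities in $T$ are tight. If all these numbers are positive, then each $T$ gives a vertex with the required normal cone, and these cones cover $\R^n$.

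2. If $b$ lay in both sets, then $B-b$ and $\ol B-b$ would be distinct normal monomials whose difference lies in $L$.
\end{proof}

The classes depend only on the normal fan. Fix an integer vector $h^0$ that defines a polytope with this fan, and put $\deg M=[M]\cdot h^0\in\N$. For a minimal non-face $A\le M$, the \emph{rewriting step} at $A$ replaces $M$ by
\[
 M/A:=M-A+\ol A .
\]
It lowers the degree by $\deg A>0$. So every maximal sequence of steps ends at $\ol M$, and we call such a sequence a \emph{rewriting} of $M$. By~\eqref{eq:add}, $[M]$ is the sum of the classes $[A]$ used in any rewriting.

\begin{defn}
Let $B$ be a minimal non-face of $K$. The \emph{band} $\cZ(B)$ is the set of all $f\subseteq V\setminus B$ such that $f\cup\supp\ol B\in K$ and $B\cup f$ contains a minimal non-face other than $B$. We order it by inclusion and write $z(B)$ for its number of connected components. We call $B$ and $[B]$ \emph{contractible} if $z(B)=0$, and we call the band \emph{disconnected} if $z(B)\ge2$.
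\end{defn}

The first part of the next theorem is due to Casagrande~\cite{Cas}.

\begin{thm}\label{thm:bands}
Let $P$ be a unimodular $n$-polytope.
\begin{compactenum}[1.]
\item Every class is a sum of contractible classes.
\item The number of contractible minimal non-faces is at most $|V|-n+\sum_{B:\,z(B)\ge2}\bigl(z(B)-1\bigr)$.
\end{compactenum}
\end{thm}

\begin{proof}
1. Let $f\in\cZ(B)$, and let $A\ne B$ be a minimal non-face in $B\cup f$. Since $\ol B+f$ is normal,
\begin{equation}\label{eq:split}
 [B]=[B+f]=[A]+[(B+f)/A].
\end{equation}
We have $[A]\neq[B]$ by Lemma~\ref{lem:basic}. So both summands are non-zero and have smaller degree than $B$. The claim follows by induction on the degree.

2. We define an abelian group $\Gamma$ with one generator $\langle B\rangle$ for each minimal non-face $B$. The \emph{weight} of a rewriting is the sum of the generators $\langle A\rangle$ over its steps. For each $B$ and each component of $\cZ(B)$ we impose one relation: choose an element $f$ of the component and a rewriting of $B+f$ that does not start at $B$, and declare its weight to be $\langle B\rangle$. Thus
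\begin{equation}\label{eq:rank}
 \operatorname{rank}\Gamma\ \ge\ \sum_B\bigl(1-z(B)\bigr).
\end{equation}
We claim that \emph{all rewritings of a monomial $M$ have the same weight $w(M)$ in $\Gamma$.}

Assume this for the moment. Then $w(M+C)=w(M)+w(\ol M+C)$ for all monomials $M,C$. If $M-M'\in L$, then $\ol M=\ol{M'}$, and so $w(M+C)-w(M'+C)=w(M)-w(M')$. It follows that $M-M'\mapsto w(M)-w(M')$ is a well-defined homomorphism $L\to\Gamma$. It sends $[B]$ to $\langle B\rangle$, so it is onto. Hence $\operatorname{rank}\Gamma\le|V|-n$, and~\eqref{eq:rank} gives the stated bound.

We prove the claim by induction on $\delta=\deg M$, the case $\delta=0$ being trivial. For a monomial $N$ of degree at most $\delta$ and a minimal non-face $A\le N$, put $w_A(N)=\langle A\rangle+w(N/A)$. We must show that $w_A(M)=w_{A'}(M)$ for any two minimal non-faces $A,A'\le M$. The induction hypothesis gives two rules, for $N$ of degree at most $\delta$:
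\begin{align}
 w_A(N)&=w_A(N')+w(N-N'+\ol{N'}) &&\text{if } A\le N'\le N,\label{eq:sub}\\
 w_A(N)&=w_{A'}(N) &&\text{if } A+A'\le N.\label{eq:comm}
\end{align}
For the first, rewrite $N'$ completely before touching the rest of $N$. For the second, perform the two steps in either order.

If the set $A\cup A'$ has degree less than $\delta$, we conclude by~\eqref{eq:sub} with $N'=A\cup A'$. Otherwise $[M]=[A\cup A']$ by~\eqref{eq:add}. Write this class as $\beta=B-\mu$, where $B$ and $\mu$ are monomials with disjoint supports. Then $B$ is a subset of $A\cup A'$, and $\mu\le\ol M$ is normal. So $\mu=\ol B$, and $B$ is a non-face, not necessarily minimal. Put $\sigma=\supp\mu$.

Call a monomial $C$ \emph{admissible} if $\mu+C$ is normal. In that case $[B+C]=\beta$. The monomial $M$ is of the form $B+C$ with $C$ admissible. For each minimal non-face $D$ such that $D\setminus B$ is admissible, put $\omega(D)=w_D(B\cup D)$. By~\eqref{eq:sub} we have $w_D(B+C)=\omega(D)$ whenever $C$ is admissible and $D\le B+C$. It therefore suffices to show that $\omega(A)=\omega(A')$, which follows from the two steps below.

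\smallskip
\emph{Step 1. If $D$ and $D'$ are minimal non-faces, both different from $B$, and $g=(D\cup D')\setminus B$ is admissible, then $\omega(D)=\omega(D')$.}

Suppose first that $B\not\subseteq D\cup D'$. Then $[D\cup D']\ne\beta$. As $D\cup D'\le B+g$, it follows that $D\cup D'$ has degree less than $\delta$, and~\eqref{eq:sub} gives the assertion.

Now suppose that $B\subseteq D\cup D'$, and put $J=D\cap D'$. Then $D+D'=B+g+J$. If $g+J$ is admissible, then~\eqref{eq:comm} gives the assertion. If not, choose a minimal non-face $D''\subseteq\sigma\cup g\cup J$. Since $B$ is a non-face different from $D$ and $D'$, there are elements $b\in B\setminus D$ and $b'\in B\setminus D'$. Neither lies in $\sigma\cup g\cup J$. Thus $D''\neq B$, and neither $D\cup D''$ nor $D'\cup D''$ contains $B$. Outside $B$, both unions lie in the admissible set $\sigma\cup g$. The first case now gives $\omega(D)=\omega(D'')=\omega(D')$.

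\smallskip
\emph{Step 2. If $B$ is a minimal non-face, then $\omega(D)=\langle B\rangle$ whenever $\omega(D)$ is defined.}

This is clear for $D=B$. For $f\in\cZ(B)$, Step~1 shows that $\omega$ takes a single value on the minimal non-faces $D\ne B$ contained in $B\cup f$. This value is the same for comparable elements of $\cZ(B)$, so it is constant on each component. By the relation imposed for that component, it equals $\langle B\rangle$. Finally, each $D\ne B$ for which $\omega(D)$ is defined occurs for $f=D\setminus B$.
\end{proof}

\begin{cor}\label{cor:kin}
Suppose that no band of $P$ is disconnected. Then the contractible classes form a basis of $L$, and $P$ is kinematic with respect to the matrix $R$ that has them as rows. For $c\ge0$, the polytope $P(c)=\{X\ge0:RX=c\}$ is the Minkowski sum $\sum_ic_iP(e_i)$, and the $P(e_i)$ are indecomposable lattice polytopes.
\end{cor}

\begin{proof}
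The contractible classes generate $L$, and there are at most $|V|-n$ of them. So they form a basis. The matrix $R$ is onto because $\Z^V/L$ is torsion-free. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:bands}, a vector $h'$ defines a polytope with the normal fan of $P$ if and only if $Rh'>0$. So $P$ is kinematic.

The coordinate $X_a$ of the vertex $T$ of $P(c)$ is $m\cdot c$, where $[a+kT]=mR$. It is therefore an integral linear function of $c$. The remaining statements follow from the standard description of the closed type cone~\cite{McM}: its addition is Minkowski addition, and its rays are the indecomposable summands.
\end{proof}

From now on $K$ is a flag complex, so that its minimal non-faces are the non-adjacent pairs $\{a,b\}$. For a face $\sigma$ disjoint from such a pair, let $Z(a,b,\sigma)$ be the subgraph of $K$ induced on
\[
 \{y\in V\setminus\{a,b\} : \sigma\cup\{y\}\in K,\ \text{and $y$ is not adjacent to both $a$ and $b$}\}.
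\]
For $\sigma=\supp\ol{a+b}$, the band of $\{a,b\}$ consists of the sets $f\subseteq V\setminus\{a,b\}$ with $f\cup\sigma\in K$ that contain a vertex of this graph. So the band and the graph have the same number of components. An element of $\sigma$ that lies in the graph is adjacent to all its other vertices, so in that case the graph is connected.

\begin{lem}\label{lem:typeA}
Let $K$ be the complex of non-crossing sets of diagonals. Let $a,b$ be the two diagonals of a quadrilateral $Q$, and let $\sigma$ be a face disjoint from $\{a,b\}$. Then $Z(a,b,\sigma)$ is empty or connected. It is empty if and only if $\sigma$ contains every side of $Q$ that is a diagonal.
\end{lem}

\begin{proof}
A diagonal other than $a$ and $b$ crosses $a$ or $b$ exactly when it meets the interior of $Q$. It then crosses a side of $Q$. If $\sigma$ contains such a diagonal, the graph is connected and $\sigma$ misses that side.

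Otherwise $Q$ lies in one cell of the subdivision $\sigma$. The graph then consists of the diagonals of this cell, other than $a$ and $b$, that meet the interior of $Q$. Each of them has an endpoint $p$ that is not a corner of $Q$. For a vertex $p\notin Q$ of the cell, those with endpoint $p$ form a clique $Z_p$. The vertex $p$ lies beyond one side of $Q$, and $Z_p$ contains the diagonals from $p$ to the two corners not on this side. So the graph is empty exactly when the cell is $Q$.

If $p$ and $q$ lie beyond the same side or beyond adjacent sides, then $Z_p$ and $Z_q$ contain diagonals to a common corner, and these do not cross. If they lie beyond opposite sides, then $pq\in Z_p\cap Z_q$.
\end{proof}

The next lemma produces unimodular polytopes from equations.

\begin{lem}\label{lem:crit}
Let $K$ be a flag complex on $V$ that is dual to a simple $n$-polytope. Let $R$ be an integer matrix with $|V|-n$ rows. Suppose that for every non-adjacent pair $a,b$ there is a non-zero vector $m\ge0$ of integers with $mR\le a+b$. Let $c>0$, and suppose that $\Pi=\{X\ge0:RX=c\}$ is non-empty.
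\begin{compactenum}[1.]
\item $\Pi$ is a simple polyhedron of dimension $n$, and the zero set of each vertex is a maximal face of $K$.
\item If $\Pi$ is bounded, then it is a unimodular polytope in standard form with complex $K$. The rows of $R$ form a basis of its lattice $L$, and every class is a sum of rows of $R$. Every $c'>0$ gives a polytope with the same normal fan.
\end{compactenum}
\end{lem}

\begin{proof}
1. For $X\in\Pi$ and non-adjacent $a,b$ we have $X_a+X_b\ge m\cdot c>0$. So the zero set of $X$ is a face of $K$ and has at most $n$ elements. The polyhedron $\Pi$ has a vertex, and a vertex has at least $|V|-\operatorname{rank}R\ge n$ zeros. Hence the rows of $R$ are independent, and every vertex has exactly $n$ zeros.

2. Each edge at a vertex of $\Pi$ leads to another vertex. So the maximal faces of $K$ that occur as zero sets are closed under flips, and therefore all of them occur.

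Let $\Lambda$ be the quotient of $\Z^V$ by the row lattice of $R$. The images of the elements of $V$ in $\Lambda\otimes\R$ are inner facet normals of $\Pi$. As $\Pi$ is bounded, the row lattice contains a strictly positive vector. So every element of $\Lambda$ is represented by a monomial $M$. If $M\ge a+b$ with $a,b$ non-adjacent, we may replace $M$ by the monomial $M-mR$. For a fixed $X\in\Pi$ this lowers the non-negative number $M\cdot X$ by at least $\min_ic_i$. After finitely many replacements we reach a normal monomial.

Now let $T$ be a maximal face and $\lambda\in\Lambda$. For large $k$, the image of $\lambda+kT$ in $\Lambda\otimes\R$ lies in the interior of the cone of $T$. Its normal representative therefore has support $T$. So the $n$ elements of $T$ generate the group $\Lambda$ of rank $n$, and they form a basis. This shows that $\Pi$ is unimodular, that it is in standard form, and that $L$ is the row lattice. The replacements above express each class as a sum of rows. The last statement follows from Lemma~\ref{lem:basic}.
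\end{proof}

Lemma~\ref{lem:crit} applies to $R_\cQ$ when $\cQ$ is a frame. This establishes the matrices $G_T$ of \S\ref{sse:asso}. Row $a$ of $G_T$ is zero for $a\in T$. For $a\notin T$ it is the non-zero vector $m\in\N^\cQ$ with $[a+kT]=mR_\cQ$ for large $k$.

\begin{lem}\label{lem:acyclic}
Let $\cQ$ be a frame, $W\in\N^{\cQ\times V}$ and $c>0$. Then $P(\cQ,W,c)$ is non-empty and bounded if and only if $W$ is acyclic. In this case it is a unimodular associahedron in standard form.
\end{lem}

\begin{proof}
Since $W\ge0$, the matrix $R_\cQ-W$ satisfies the hypothesis of Lemma~\ref{lem:crit}. This gives the last statement. The solutions of $R_\cQ X=c+WX$ that vanish on $T$ are the vectors $X=G_Tu$ with
\[
 u=c+WG_Tu .
\]

Suppose that the polyhedron is non-empty and bounded. Then it has a vertex $X$ for each $T$, and $u=c+WX$ satisfies $u>0$ and $WG_Tu<u$. So the non-negative matrix $WG_T$ has spectral radius less than one. Its powers are integer matrices tending to zero, so it is nilpotent.

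Conversely, suppose that $W$ is acyclic. Then for each $T$ there is a unique solution $u$, and $u\ge c$. So every triangulation gives a vertex. By the first part of Lemma~\ref{lem:crit}, each edge at a vertex $T$ is obtained by releasing one diagonal of $T$. This edge also contains the vertex of the flipped triangulation. Hence no edge is unbounded, and the polyhedron is bounded.
\end{proof}

We now come to the deletion of $W$. Let $P$ be a unimodular associahedron. By Lemma~\ref{lem:typeA} and Corollary~\ref{cor:kin}, it has exactly $\binom{n+1}{2}$ contractible pairs. Let $\cQ$ be the set of their quadrilaterals. Again by Lemma~\ref{lem:typeA}, the contractible classes are the rows of a matrix
\begin{equation}\label{eq:R}
 R=R_\cQ-W,\qquad W\in\N^{\cQ\times V}\text{ reduced}.
\end{equation}

Let $S=\C[x_a:a\in V]$, and let $I$ be the ideal generated by the products $x_ax_b$ of crossing diagonals. We use the theorem of Christophersen and Ilten that $T^2(S/I)=0$, see~\cite{CI} and also~\cite{INT}. It implies that every first-order deformation of $I$ extends to all orders, see~\cite[\S10]{Har}. If the first-order deformation is homogeneous for the $\Z^V$-grading, with suitable degrees for the parameters, then the extension can be chosen homogeneous, by taking homogeneous components at each order.

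\begin{prop}\label{prop:frame}
The set $\cQ$ is a frame.
\end{prop}

\begin{proof}
We begin with (F1). Let $Q\in\cQ$ have diagonals $a,b$, and let $s(Q)$ be the set of its sides that are diagonals. Define $\varphi_Q(x_ax_b)=x^{s(Q)}$, and let $\varphi_Q$ vanish on the other generators of $I$. Every diagonal $y\ne a,b$ that crosses $a$ or $b$ satisfies $x_yx^{s(Q)}\in I$. So $\varphi_Q$ respects the syzygies of $I$ and lies in $\operatorname{Hom}_S(I,S/I)$.

Introduce parameters $t_Q$ of degree $\rho_Q\in\Z^V$, let $\fm$ be the ideal that they generate, and fix $k\geq2$. By the vanishing of $T^2$, there are homogeneous polynomials
\[
 F_{ab}\equiv x_ax_b-\sum_{Q\in\cQ}t_Q\,\varphi_Q(x_ax_b)\pmod{\fm^2},
\]
one for each crossing pair, that define a flat deformation of $S/I$ over $\C[t]/\fm^k$. Apart from $x_ax_b$, each term of $F_{ab}$ is a scalar multiple of $t^mx^{a+b-mR_\cQ}$, where $m\ne0$ and $a+b-mR_\cQ\geq0$. Suppose that (F1) fails for the pair $p,q$. Then $F_{pq}=x_px_q$.

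Substitute $t_Qx^{W_Q}$ for $t_Q$, where $W_Q$ is row $Q$ of $W$, and call the resulting polynomials $F'_{ab}$. Flatness means that every syzygy of the $x_ax_b$ lifts to a syzygy of the $F_{ab}$, and the substitution preserves this property. So the algebra
\[
 \mathcal A=S[t]\big/\bigl(\fm^k+(F'_{ab})\bigr)
\]
is free over $\C[t]/\fm^k$. The elements $t^mx^N$ with $|m|<k$ and $N$ normal form a basis of $\mathcal A$ over $\C$, where $|m|=\sum_Qm_Q$. The algebra is graded if we now give $t_Q$ the degree $\rho_Q-W_Q$, which is row $Q$ of $R$. In $\mathcal A$ we have $x_px_q=0$.

For a monomial $M$, let $m(M)\in\N^\cQ$ be the unique vector with $[M]=m(M)R$, the class being taken with respect to $P$. If $|m(M)|<k$, then the only basis element of degree $M$ is $t^{m(M)}x^{\ol M}$. Hence
\[
 x^M=\lambda(M)\,t^{m(M)}x^{\ol M}\quad\text{in }\mathcal A
\]
for a unique scalar $\lambda(M)$, and $\lambda(M)=\lambda(A)\lambda(M/A)$ for every rewriting step.

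We show that $\lambda(M)=1$ by induction on $|m(M)|$. This is clear for normal $M$, and by multiplicativity it suffices to treat a crossing pair $B=\{a,b\}$. If $B$ is contractible with quadrilateral $Q$, then $F'_{ab}\equiv x_ax_b-t_Qx^{\ol B}$ modulo $\fm^2$. As $\fm^2\mathcal A$ has no non-zero element of degree $B$, we get $\lambda(B)=1$. If $B$ is not contractible, then with the notation of~\eqref{eq:split} we have
\[
 \lambda(B)=\lambda(B+f)=\lambda(A)\,\lambda\bigl((B+f)/A\bigr)=1
\]
by induction. For $k>|m(p+q)|$ we conclude that $x_px_q\ne0$ in $\mathcal A$. This contradiction proves (F1).

We turn to (F2). The standard form of $P$ is $P(\cQ,W,c)$ for some $c>0$. Any point $X$ of it lies in $P(\cQ,0,c')$, where $c'=c+WX>0$. To see that this polyhedron is bounded, choose a strictly positive $r\in L$. As a monomial, $r$ has $\ol r=0$, so $r=mR$ with $m\ge0$. If $Y\ge0$ and $R_\cQ Y=0$, then $r\cdot Y=-mWY\le0$, and so $Y=0$. By Lemma~\ref{lem:crit}, $P(\cQ,0,\mathbf 1)$ is non-empty and bounded as well.
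\end{proof}

\subsection{Proof of Theorem~\ref{thm:class} and Theorem~\ref{thm:cone}}

Let $\cQ$ be a frame, let $W$ be reduced and acyclic, and let $c>0$. By Lemma~\ref{lem:acyclic}, $P(\cQ,W,c)$ is a unimodular associahedron in standard form. Let $Q\in\cQ$ have diagonals $a,b$. Since $W$ is reduced, the monomial $s(Q)+W_Q$ is normal, so it equals $\ol{a+b}$. By Lemma~\ref{lem:typeA} the pair $\{a,b\}$ is contractible. There are exactly $\binom{n+1}{2}$ contractible pairs, so the rows of $R_\cQ-W$ are precisely the contractible classes. Hence the polytope determines $\cQ$, $W$ and $c$, and Theorem~\ref{thm:cone} follows from Corollary~\ref{cor:kin}.

Conversely, by~\eqref{eq:R} every unimodular associahedron has a standard form $P(\cQ,W,c)$ with $W$ reduced and $c>0$. Here $\cQ$ is a frame by Proposition~\ref{prop:frame}, and $W$ is acyclic by Lemma~\ref{lem:acyclic}.\qed

\section{Generalized associahedra and proofs for Subsection~\ref{sse:cyclo}}\label{sec:cyclo}

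A \emph{wall} of a complete simplicial fan is a cone of codimension one. It lies in two maximal cones, each of which has one further ray. Call the fan \emph{locally convex} if, for every wall, some combination of these two rays with positive coefficients lies in the wall. This notion goes back to N.~C.~Leung and V.~Reiner~\cite{LR}. It passes to the quotient fans that realize the links of faces.

The complex $K$ of a generalized associahedron is the cluster complex of~\cite{FZ}. It is flag by definition, and the almost positive roots realize it as a complete simplicial fan~\cite{FZ}. If two adjacent clusters differ by the roots $\alpha$ and $\alpha'$, then $\alpha+\alpha'$ is a non-negative combination of their common roots~\cite[\S2]{CFZ}. So this fan is locally convex. We use it only to study the topology of $K$. It need not be the normal fan of the realization under consideration.

The following lemma is standard, and we include a proof for completeness.

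\begin{lem}\label{lem:star}
In a locally convex fan, the union $S_u$ of the cones that contain a given ray $u$ is convex.
\end{lem}

\begin{proof}
The boundary of $S_u$ is the union of the cones in the link of $u$. If $\tau$ is such a cone of codimension two, then $\tau$ and $u$ span a wall. Local convexity at this wall says that the dihedral angle of $S_u$ along $\tau$ is at most $\pi$.

Take interior points $x,y$ of $S_u$ in general position, so that the line through them misses the span of $\tau$ and $u$ for every boundary cone $\tau$ of codimension at least three. For $0\le t\le1$, the points $x_t=(1-t)u+tx$ and $y_t=(1-t)u+ty$ are interior. Suppose that $[x,y]$ is not contained in the interior. Then there is a least $t>0$ for which $[x_t,y_t]$ meets the boundary, and this segment still lies in $S_u$. It avoids the boundary cones of codimension at least three, so $S_u$ is convex near each point of contact. The set of points of contact is therefore open and closed in the segment. It misses the endpoints, which is a contradiction. Convexity follows by taking limits.
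\end{proof}

\begin{prop}\label{prop:polygon}
Let $P$ be a unimodular polytope whose complex $K$ is flag and can be realized by a locally convex fan. If the band of $\{a,b\}$ is disconnected, then $P$ has a two-dimensional face in which $a$ and $b$ define parallel edges without a common neighbouring edge.
\end{prop}

\begin{proof}
Put $\sigma=\supp\ol{a+b}$ and $Z=Z(a,b,\sigma)$. Since $Z$ is disconnected, it contains no element of $\sigma$. So $a$ and $b$ are vertices of $K'=\lk(\sigma)$. This is a flag sphere of dimension $d-1$, where $d=n-|\sigma|\geq 2$.

Let $J$ be the intersection of the links of $a$ and $b$ in $K'$. The suspension of $J$ with apices $a$ and $b$ is an induced subcomplex of $K'$, and $Z$ consists of the remaining vertices. By Alexander duality, with rational coefficients,
\[
 \widetilde H^{d-3}(J)\cong\widetilde H_0(Z)\ne0 .
\]

Realize $K'$ by a locally convex fan in $\R^d$. The union of the cones of $J$ is $S_a\cap S_b$, which is a convex cone by Lemma~\ref{lem:star}. If it were not a linear subspace, then $J$ would be contractible. So it is a linear subspace, and its dimension is $d-2$.

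Let $\tau$ be a face of $J$ with $d-2$ elements. Then $\sigma\cup\tau$ defines a two-dimensional face of $P$, and $a$ and $b$ define edges of it. They have no common neighbour, because $J$ has no face with $d-1$ elements. They are parallel, because $v_a+v_b$ is a combination of the normals in $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclo} and Theorem~\ref{thm:all}}

We first prove Theorem~\ref{thm:all}. The implication $(a)\Rightarrow(b)$ is clear.

$(b)\Rightarrow(c)$: Suppose that a polygon has two parallel edges with at least two edges between them on either side. Let $i$ be one of these other edges. The lines of its two neighbours meet beyond $i$. So we can push $i$ outwards until it has length zero while all other lengths stay positive. Hence the lengths of these edges define distinct facets of the type cone. They are linearly dependent, since the edges on either side span the distance between the two parallel lines. So the type cone is not simplicial.

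$(c)\Rightarrow(a)$: Every face of $P$ is unimodular. Its complex is a link in $K$, so it is flag and can be realized by a locally convex fan. By Proposition~\ref{prop:polygon} it has no disconnected band, and by Corollary~\ref{cor:kin} it is kinematic.

A polygon that violates $(c)$ has at least six edges. In types $A$, $D$ and $E$, all two-dimensional faces are quadrilaterals or pentagons~\cite{FZ}, so $(c)$ always holds. For the cyclohedron, $(c)$ can fail only at two opposite edges of a hexagon. This proves Theorem~\ref{thm:cyclo}.\qed

\section{Remarks and questions}\label{sec:remarks}

\subsection{On fans that are not polytopal}

The realizations of~\cite{HL} proved N.~Reading's conjecture~\cite{Rea} that Cambrian fans are polytopal, in types $A$ and $B$. In view of Theorem~\ref{thm:class}, one might hope that every complete unimodular fan with the combinatorics of the associahedron is polytopal. This is false already in dimension three.

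We start from the well-known non-projective fan in~\cite{Oda}. Let $b_1,b_2,b_3$ be a basis of $\Z^3$, and put $z=-b_1-b_2-b_3$ and $a_i=z+b_i$. The maximal cones are spanned by $\{b_1,b_2,b_3\}$ and, with indices modulo three, by
\[
 \{z,a_i,a_{i+1}\},\qquad\{a_i,a_{i+1},b_{i+1}\},\qquad\{a_i,b_i,b_{i+1}\}.
\]
Perform stellar subdivisions at $a_1+a_2$ and at $a_2+a_3$. The fan stays complete and unimodular. Its complex is the triangular prism with ends $za_1a_3$ and $a_2b_2b_3$, whose three quadrilaterals are capped by $b_1$ and the two new rays. This is the dual of the three-dimensional associahedron. The three classes
\[
 [a_{i+1}+b_i]=a_{i+1}+b_i-a_i-b_{i+1},
\]
read as formal sums of rays, add up to zero. By Lemma~\ref{lem:basic} the fan is not the normal fan of a polytope.

\subsection{On frames}

Definition~\ref{def:frame} lists the frames in each dimension by a finite test, but we have no closed combinatorial description of them. The $\mathbf g$-vector fans use only quadrilaterals with two opposite sides on the boundary of the polygon~\cite{PPPP}. Remark~\ref{rem:loday} shows that other quadrilaterals occur. How many frames are there, and are any two of them related by exchanging one quadrilateral at a time?

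\subsection{On the realization space}

In Lemma~\ref{lem:acyclic}, the proof that an acyclic matrix gives a polytope with the face lattice of the associahedron does not use that its entries are integers. So $P(\cQ,tW,c)$ is an associahedron for all $t\in[0,1]$. Every unimodular realization can therefore be deformed, through realizations, to one of the finitely many polytopes $P(\cQ,0,\mathbf 1)$. For unimodular realizations, the connectedness problem of~\cite{CZ} is thus reduced to the following question: do the polytopes $P(\cQ,0,\mathbf 1)$ all lie in one component of the realization space?

\begin{thebibliography}{99}

\bibitem{AC} K.~Altmann and J.~A.~Christophersen, \emph{Cotangent cohomology of Stanley--Reisner rings}, Manuscripta Math. 115 (2004).

\bibitem{ABHY} N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan, \emph{Scattering forms and the positive geometry of kinematics, color and the worldsheet}, J. High Energy Phys. (2018).

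\bibitem{Bat} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, T\^ohoku Math. J. 43 (1991).

\bibitem{BM} V.~Bazier-Matte, N.~Chapelier-Laget, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y{\i}ld{\i}r{\i}m, \emph{ABHY associahedra and Newton polytopes of $F$-polynomials for cluster algebras of simply laced finite type}, J. London Math. Soc. 109 (2024).

\bibitem{BT} R.~Bott and C.~Taubes, \emph{On the self-linking of knots}, J. Math. Phys. 35 (1994).

\bibitem{Cas} C.~Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003).

\bibitem{CSZ} C.~Ceballos, F.~Santos and G.~M.~Ziegler, \emph{Many non-equivalent realizations of the associahedron}, Combinatorica 35 (2015).

\bibitem{CZ} C.~Ceballos and G.~M.~Ziegler, \emph{Realizing the associahedron: mysteries and questions}, arXiv:1110.4059.

\bibitem{CFZ} F.~Chapoton, S.~Fomin and A.~Zelevinsky, \emph{Polytopal realizations of generalized associahedra}, Canad. Math. Bull. 45 (2002).

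\bibitem{CMS} S.~Choi, M.~Masuda and D.~Y.~Suh, \emph{Quasitoric manifolds over a product of simplices}, Osaka J. Math. 47 (2010).

\bibitem{CI} J.~A.~Christophersen and N.~Ilten, \emph{Degenerations to unobstructed Fano Stanley--Reisner schemes}, Math. Z. 278 (2014).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. 158 (2003).

\bibitem{Har} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem{HL} C.~Hohlweg and C.~Lange, \emph{Realizations of the associahedron and cyclohedron}, Discrete Comput. Geom. 37 (2007).

\bibitem{HLT} C.~Hohlweg, C.~Lange and H.~Thomas, \emph{Permutahedra and generalized associahedra}, Adv. Math. 226 (2011).

\bibitem{HPS} C.~Hohlweg, V.~Pilaud and S.~Stella, \emph{Polytopal realizations of finite type $\mathbf g$-vector fans}, Adv. Math. 328 (2018).

\bibitem{INT} N.~Ilten, A.~N\'ajera Ch\'avez and H.~Treffinger, \emph{Deformation theory for finite cluster complexes}, arXiv:2111.02566.

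\bibitem{LR} N.~C.~Leung and V.~Reiner, \emph{The signature of a toric variety}, Duke Math. J. 111 (2002).

\bibitem{Lod} J.-L.~Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. 83 (2004).

\bibitem{McM} P.~McMullen, \emph{Representations of polytopes and polyhedral sets}, Geom. Dedicata 2 (1973).

\bibitem{Oda} T.~Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem{PPPP} A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon, \emph{Associahedra for finite type cluster algebras and minimal relations between $\mathbf g$-vectors}, Proc. London Math. Soc. 127 (2023), arXiv:1906.06861.

\bibitem{PS} I.~Peeva and M.~Stillman, \emph{Local equations for the toric Hilbert scheme}, Adv. in Appl. Math. 25 (2000).

\bibitem{Rea} N.~Reading, \emph{Cambrian lattices}, Adv. Math. 205 (2006).

\end{thebibliography}

\end{document}
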